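# Exact Hypersymmetry Bounds and Unitarity in Extended anti-de Sitter Hypergravity in 2+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henneaux, Pérez, Tempo and Troncoso derived nonlinear bounds on the charges of $osp(M|4)$ hypergravity. Those bounds are classical, and they are only necessary conditions for unitarity. We obtain them exactly at finite level, for $osp(M|2n)$ with any $M$ and $n$, from a closed free-field formula for the hypercurrent. We then prove a converse. For Ramond multiplets with non-extremal $so(M)$ weight, finitely many of the bounds guarantee that no descendant has negative norm, throughout an explicit strip of holonomy parameters that contains all the black holes. For $n\geq2$ the strip cannot be widened. For $osp(M|4)$ we determine the exact interval of spin-4 charges allowed at any energy above the black hole threshold. Its upper end is a new bound.

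## 1. Introduction

Extended anti-de Sitter hypergravity in three dimensions is a Chern-Simons theory of the graviton, a spin-4 field, several spin-$\frac52$ fields and internal gauge fields. Each chiral sector is governed by $osp(M|4)$. Its asymptotic symmetries were shown in [1] to form a nonlinear $W$-superalgebra, extending the $M=1$ analysis of [2]. The anticommutators of the fermionic generators imply bounds on the charges, which certain extremal black holes saturate.

These bounds come from Poisson brackets and test only states with one fermionic excitation. They do not determine which charges the quantum algebra allows. Some finite-level BPS bounds for the related $sl(3|2)$ theory were computed in [3]. Sufficient conditions are harder to obtain. For $osp(M|2)$, that is, for supergravity, the unitary non-extremal Ramond modules were classified by Kac, Möseneder Frajria and Papi [4]. They recently used free fields to prove unitarity of the vacuum for $osp(1|2n)$ and $osp(2|2n)$ at large enough central charge [5]. On the bosonic side, there are necessary conditions for $W_N$ [6] and a unitarity theorem for $W_3$ [7]. To our knowledge, neither the exact bounds of extended hypergravity nor their sufficiency has been established.

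We address both questions for $osp(M|2n)$, whose fermions have spin $n+\frac12$. Section 2 describes the quantum algebra and gives its hypercurrent in closed form. The exact bounds (3.8) are derived in Section 3, and their sufficiency in the strip (4.4) is proved in Section 4. In Section 5 we find the exact range (5.2) of the spin-4 charge and count the hypersymmetries preserved by black holes. Section 6 lists what remains open. Two algebraic facts are proved in the appendices.

## 2. Quantum asymptotic symmetries of extended hypergravities

### 2.1 Free fields

We consider one chiral sector, with the gravitational $sl(2,\mathbb R)$ principal in $sp(2n)\subset osp(M|2n)$. The boundary conditions of [1] are Drinfeld-Sokolov constraints, so we take the quantum algebra $\mathcal W$ to be the quantum Drinfeld-Sokolov reduction [8].

Let $r=\lfloor M/2\rfloor$. Weights of $so(M)$ are written in an orthonormal basis $e_1,\dots,e_r$, and $\rho_i=M/2-i$. The $so(M)$ currents have level $\kappa+1$, in the normalization where $M$ real fermions have level one. We set
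$$K=\kappa+M-2,\qquad Q=K+1, \tag{2.1}$$
and assume $K\geq1$. Here $\kappa\in\mathbb Z_{\geq0}$ for $M\geq4$, $\kappa\in\frac12\mathbb Z_{\geq0}$ for $M=3$, and $\kappa$ is real for $M\leq2$.

Fields are expanded as $X(\varphi)=\sum_pX_pe^{-ip\varphi}$, and composites are defined by point splitting in $\varphi$. Introduce Hermitian bosons $b_1,\dots,b_n$ and fermions $\psi^1,\dots,\psi^M$, with
$$[b_{a,p},b_{c,q}]=Kp\,\delta_{ac}\delta_{p+q,0},\qquad\{\psi^I_p,\psi^J_q\}=\delta^{IJ}\delta_{p+q,0},$$
and Hermitian $so(M)$ currents $\hat\jmath^A$ of level $\kappa$. The total currents are $J^A=\hat\jmath^A+\frac12\psi t^A\psi$, where $t^A$ are the Hermitian generators of the vector representation. We use three known results.

* $\mathcal W$ is freely generated by $J^A$, by $M$ fermionic fields of weight $n+\frac12$, and by bosonic fields $W^{(2l)}$ of weight $2l$, $l=1,\dots,n$ [8]. The Miura map embeds it in the free-field algebra at every level [9]. One can take $W^{(2l)}$ to be the $l$-th elementary symmetric function of the $b_a^2$, plus terms containing derivatives, $\hat\jmath$ or $\psi$.
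* For $n=1$, $\mathcal W$ is the $so(M)$ superconformal algebra of [10]. Its supercurrents are represented by [8]
$$\kappa\psi'+i\hat\jmath^At^A\psi+b\psi. \tag{2.2}$$
* For generic level, the Miura image is the joint kernel of the screening operators [11].

Applying the last result also to the rank-one subalgebras gives, for generic $K$,
$$\mathcal W=\mathcal W_1\cap\dots\cap\mathcal W_n. \tag{2.3}$$
For $a<n$, the algebra $\mathcal W_a$ is generated by $b_a+b_{a+1}$, by $b_ab_{a+1}+Qb_{a+1}'$, and by all the other free fields. It is the product of a free-field algebra and a Virasoro algebra with $c=1+6Q^2/K$, built from $b_a-b_{a+1}$. The algebra $\mathcal W_n$ is generated by $b_1,\dots,b_{n-1}$ and by the superconformal algebra built from $b_n,\hat\jmath,\psi$.

In each conformal weight, $\mathcal W$ and $\mathcal W_a$ are subspaces of constant dimension that depend continuously on $K>0$. Hence $\mathcal W\subset\mathcal W_a$ for all $K>0$, and a continuous family of fields lying in every $\mathcal W_a$ lies in $\mathcal W$. Hermitian conjugation and $O(M)$ preserve each $\mathcal W_a$, so they preserve $\mathcal W$. We choose the $W^{(2l)}$ Hermitian and $O(M)$ invariant.

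### 2.2 The hypercurrent

Let $L_0^{\rm Sug}$ be the Sugawara operator of the total currents, and define
$$H=L_0-L_0^{\rm Sug},\qquad\mathcal DX=i[H,X].$$
The derivation $\mathcal D$ is a quantum version of the $so(M)$ covariant derivative. It acts as $\partial_\varphi$ on the bosons. It preserves every $\mathcal W_a$, because $J^A\in\mathcal W_a$.

On the fermions, $Q\mathcal D\psi=Q\psi'+iJ^At^A\psi$. The fermion bilinear in $J^A$ contributes $-(M-1)\psi'$, since the level-one Sugawara tensor is the stress tensor of the fermions. Thus
$$Q\mathcal D\psi=\kappa\psi'+i\hat\jmath^At^A\psi,$$
and (2.2) equals $(Q\mathcal D+b)\psi$. Consider now the Hermitian fields
$$G^I=(Q\mathcal D+b_1)(Q\mathcal D+b_2)\cdots(Q\mathcal D+b_n)\,\psi^I. \tag{2.4}$$
The last factor produces the supercurrent, so $G^I\in\mathcal W_n$. The identity
$$(Q\mathcal D+b_a)(Q\mathcal D+b_{a+1})=Q^2\mathcal D^2+(b_a+b_{a+1})Q\mathcal D+(b_ab_{a+1}+Qb_{a+1}')$$
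shows that $G^I\in\mathcal W_a$ for $a<n$. Therefore the $G^I$ belong to $\mathcal W$, and they are its generators of weight $n+\frac12$. For $M=1$ this is the formula of Lukyanov and Fateev [12]. Factorized generators of a similar kind appear in [13].

Let $u,u'$ be states with no $b$ oscillators, with $b_{a,0}=\lambda_a$, and with $H$ eigenvalues $h,h'$. Each $b_a$ in (2.4) multiplies a field that does not contain it. Between these states it can therefore be replaced by $\lambda_a$, while $\mathcal D$ is replaced by $i(h'-h)$:
$$\langle u'|G^I_p|u\rangle=\prod_{a=1}^n\big(\lambda_a+iQ(h'-h)\big)\,\langle u'|\psi^I_p|u\rangle. \tag{2.5}$$

## 3. Hypersymmetry bounds from the quantum algebra

### 3.1 Boundary conditions and spectral flow

As in [1], the fermions are periodic. All modules are graded by fermion parity. A *multiplet* is an irreducible module generated by an even highest weight vector $v$. This vector is annihilated by all positive modes and by the zero modes of positive $so(M)$ weight. It is an eigenvector of the Cartan generators and of the $W_0^{(2l)}$. The *depth* of a state is its energy above that of $v$.

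We write the $so(M)$ weight of $v$ as $\mu+\omega$, with $\omega=(\frac12,\dots,\frac12)$. Throughout, we assume
$$\mu_1\geq\dots\geq\mu_r\geq\mu_{r+1}:=0,\qquad\mu_1+\mu_2\leq\kappa, \tag{3.1}$$
with $\mu$ a weight of $Spin(M)$ when $M\geq3$. We call these weights non-extremal, and set $m=\mu+\rho$. For $M\geq4$, the weights $\mu+\omega$ are all the integrable weights with positive last entry. For $M=1$ there is no condition.

For $\lambda\in\mathbb C^n$, let $F(\lambda)$ be the tensor product of the bosonic Fock space with $b_{a,0}=\lambda_a$, the unitary $\hat\jmath$-module of highest weight $\mu$, and the Ramond fermionic Fock space. The product $v$ of their highest weight vectors has weight $\mu+\omega$. Adding the three ground state energies gives
$$L_0-\frac c{24}=\frac{\sum_a\lambda_a^2+\sum_im_i^2}{2K}-\frac{2n+M(M-3)}{48}. \tag{3.2}$$
All the $F(\lambda)$ share one positive Fock product $\langle\cdot|\cdot\rangle$. If $X$ is a polynomial in the modes, the Fock adjoint of $X$ acting on $F(\lambda)$ is $X^\dagger$ acting on $F(\bar\lambda)$. Put $\langle X\rangle_\lambda=\langle v|Xv\rangle$.

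Let $\Gamma$ be the group of signed permutations of the $\lambda_a$. It is generated by $s_a:\lambda_a\leftrightarrow\lambda_{a+1}$ for $a<n$, and by $s_n:\lambda_n\to-\lambda_n$. The highest weight of $v$ with respect to $\mathcal W_a$ is invariant under $s_a$. For $a=n$ this follows from (3.2). For $a<n$ it holds because the Virasoro weight is
$$h_a=\frac{Q^2+(\lambda_a-\lambda_{a+1})^2}{4K}. \tag{3.3}$$
Hence, for $X$ built from $\mathcal W$, the value $\langle X\rangle_\lambda$ is a $\Gamma$-invariant polynomial in $\lambda$. It is therefore a polynomial in the coefficients of
$$B(x)=\prod_{a=1}^n(x^2+\lambda_a^2). \tag{3.4}$$

The eigenvalue of $W_0^{(2l)}$ is the coefficient of $x^{2n-2l}$, plus a real polynomial in the preceding coefficients. So the even monic polynomials $B$ of degree $2n$ label all the multiplets of weight $\mu+\omega$, and the charges are real exactly when $B$ is real. We assume this from now on; equivalently, $\bar\lambda\in\Gamma\lambda$. Then
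$$(Xv,Yv)=\langle X^\dagger Y\rangle_\lambda$$
is an invariant Hermitian form on $\mathcal Wv$. The multiplet is the quotient of $\mathcal Wv$ by the radical of this form, and it is unitary when the form is non-negative.

For $M\geq2$, let $\sigma$ be one unit of spectral flow [14] along $e_1$, combined with the $O(M)$ reflection that reverses $e_1$. It preserves the mode algebra of $\mathcal W$ and commutes with conjugation. On affine weights it acts by $e_1\to\delta-e_1$, where $\delta$ is the imaginary root. It therefore preserves the set of raising modes of $\hat\jmath$ and $\psi$.

Twisting $F(\lambda)$ by $\sigma$ thus keeps $v$ and $\lambda$, and replaces $\mu$ by
$$\sigma\mu=(\kappa-\mu_1,\mu_2,\dots,\mu_r),\qquad\text{so that}\quad m_1\to K-m_1.$$
The multiplets $(\mu,B)$ and $(\sigma\mu,B)$ are either both unitary or both non-unitary.

### 3.2 Exact bounds

The states of depth zero form $F_0=V_\mu\otimes S$. Here $V_\mu$ is the finite-dimensional $so(M)$ module with highest weight vector $v_\mu$, and $S$ is the irreducible graded Clifford module. Since spinor representations are minuscule, $F_0$ is the sum of the $V_{\mu+\epsilon}$ with $\epsilon\in\{\pm\frac12\}^r$ and $\mu+\epsilon$ dominant. Each summand occurs once for even $M$, and once in each parity for odd $M$.

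On a summand, $H=\text{const}-|m+\epsilon|^2/2Q$. If $h_v$ is the eigenvalue on $v$, then
$$Q(H-h_v)=(m,\omega-\epsilon). \tag{3.5}$$

Join two summands by an edge when $\psi_0$ has a non-zero block between them. The resulting graph is connected, because $\psi_0$ and $J_0$ act irreducibly on $F_0$. Since $\psi$ is a vector, an edge either flips a single $\epsilon_i$ or, for odd $M$, changes only the parity. Label it by $x=m_i$ in the first case and by $x=0$ in the second.

A summand with $\epsilon_i=-\frac12$ exists precisely when $\mu_i>0$, or when $M$ is even and $i=r$. For odd $M$, the operator $\psi_0^M$ gives an edge labelled $0$. By connectedness, the set of labels is
$$\Xi_\mu=\{m_i:\mu_i>0\}\cup\{0,\text{ if $M$ is odd or }\mu_r=0\}. \tag{3.6}$$

By (2.5) and (3.5), the blocks of $G_0$ in the two directions of an edge are those of $\psi_0$ multiplied by $\prod_a(\lambda_a\pm ix)$. In particular, $F_0$ is irreducible under $G_0$ and $J_0$ whenever $B$ has no zero in $\Xi_\mu$.

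On a summand contained in $\mathcal Wv$, the invariant form is a real multiple $\gamma$ of the Fock product, with $\gamma=1$ on the summand of $v$. Follow an edge leaving such a summand. If the factor $\prod_a(\lambda_a\pm ix)$ for that direction vanishes, then $B(x)=0$. Otherwise the next summand also lies in $\mathcal Wv$, and Hermiticity of $G_0$ fixes its multiple $\gamma'$:
$$\gamma'\,\Big|\prod_a(\lambda_a\pm ix)\Big|^2=\gamma\,B(x). \tag{3.7}$$
If $B$ has no zero in $\Xi_\mu$, all the multiples are non-zero. Unitarity then forces $B(x)>0$ on every edge.

An edge that starts at the summand of $v$ gives $B(x)\geq0$ with no such assumption. A highest weight vector of $V_\mu\otimes S$ always has a non-zero component in $v_\mu\otimes S$. So whenever $\mu+\omega-e_i$ is dominant, that summand overlaps $v_\mu\otimes|\omega-e_i\rangle$, which $\psi_0$ produces from $v$. The edges starting at $v$ therefore include every $m_i$ with $\mu_i>\mu_{i+1}$, and also the label $0$ when it occurs.

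We repeat the argument for $\sigma\mu$ and set $\Xi=\Xi_\mu\cup\Xi_{\sigma\mu}$. This adds at most the point $K-m_1$. For $M=1$, $\Xi=\{0\}$. The exact hypersymmetry bounds are
$$\boxed{\;\prod_{a=1}^n(x^2+\lambda_a^2)\geq0\qquad\text{for all }x\in\Xi.\;} \tag{3.8}$$

Call $\mu$ *regular* if neither $\mu$ nor $\sigma\mu$ has a repeated non-zero entry. This includes $\mu=0$, and every $\mu$ when $M\leq3$. We have shown that in a unitary multiplet:

* all the bounds (3.8) hold if $\mu$ is regular;
* all of them hold, for any $\mu$, if $B$ has no zero in $\Xi$;
* the bound at $x_0=\min\Xi$ always holds.

## 4. Unitarity from the hypersymmetry bounds

The bounds (3.8) test finitely many states. To control all the others, we adapt the Knapp-Stein construction of complementary series [15]. The operators involved are reflection operators on Fock spaces, familiar in the Virasoro case [16].

### 4.1 Reflection operators

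Consider the $\Gamma$-invariant open set
$$D=\{\lambda\in\mathbb C^n:\ |\mathrm{Im}\,\lambda_a|<Q/2,\quad\lambda_a^2+x^2\neq0\ \text{ for all $a$ and all }x\in\Xi\}.$$
For $\lambda\in D$, the space $F(\lambda)$ is irreducible over every $\mathcal W_a$. For $a=n$ this is proved in Appendix A. For $a<n$ we use the Kac determinant [17]. The Virasoro Verma module of weight (3.3) has a null vector at depth at most $d$ exactly when
$$\lambda_a-\lambda_{a+1}=\pm i(pK+q),\qquad p,q\in\mathbb Z_{>0},\quad pq\leq d. \tag{4.1}$$
This never happens in $D$. The Verma module is thus irreducible, and so is the Fock module, which has the same character.

Over $\mathcal W_a$, the modules $F(\lambda)$ and $F(s_a\lambda)$ have the same highest weight. There is then a unique $\mathcal W_a$-isomorphism
$$R_a(\lambda):F(\lambda)\to F(s_a\lambda),\qquad R_a(\lambda)v=v.$$
At each depth it is holomorphic in $\lambda\in D$. Indeed, a basis of the form $X_jv$ at one point remains a basis nearby, and $R_a$ sends it to the vectors $X_jv$ in $F(s_a\lambda)$. Uniqueness also gives
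$$R_a(\lambda)=1\ \text{ if }s_a\lambda=\lambda,\qquad R_a(\lambda)^\dagger=R_a(\bar\lambda)^{-1}. \tag{4.2}$$

Composing these maps along a word for $w\in\Gamma$ gives a $\mathcal W$-isomorphism $R_w(\lambda):F(\lambda)\to F(w\lambda)$ that fixes $v$. By Appendix B, $v$ generates $F(\lambda)$ over $\mathcal W$ on the dense subset of $D$ where all $\mathrm{Re}\,\lambda_a\neq0$. So $R_w$ does not depend on the word, and
$$R_{ww'}(\lambda)=R_w(w'\lambda)R_{w'}(\lambda).$$

The stabilizer of $\lambda$ in $\Gamma$ is generated by reflections, and every reflection is conjugate to some $s_a$. By (4.2), $R_w(\lambda)=1$ on the stabilizer. Hence $R_w(\lambda)$ depends only on $\lambda$ and $w\lambda$.

### 4.2 Positivity

Let $D_{\mathbb R}$ be the part of $D$ on which $B$ is real. For $\lambda\in D_{\mathbb R}$, choose $w$ with $w\lambda=\bar\lambda$ and set $A(\lambda)=R_w(\lambda)$. This operator is invertible and independent of the choice of $w$. It is continuous on $D_{\mathbb R}$, which is a finite union of the relatively closed sets $\{w\lambda=\bar\lambda\}$.

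Since $w\bar\lambda=\lambda$, equation (4.2) gives $A(\lambda)^\dagger=R_{w^{-1}}(\lambda)=A(\lambda)$. The intertwining property gives
$$\langle X^\dagger Y\rangle_\lambda=\langle A(\lambda)Xv\,|\,Yv\rangle. \tag{4.3}$$
At each depth, $A(\lambda)$ is an invertible Hermitian matrix, and it is the identity for real $\lambda$. It is therefore positive at every point that can be joined to a real point within $D_{\mathbb R}$.

Suppose that $\lambda\in D_{\mathbb R}$ and that $B>0$ on $\Xi$. We construct such a path.

The $\lambda_a$ that are neither real nor imaginary come in pairs, conjugate up to sign. Send their imaginary parts to zero, keeping the real parts fixed.

Write the remaining non-real entries as $\pm i\nu_j$, with $\nu_1\geq\dots\geq\nu_t>0$. For $x\in\Xi$, the sign of $B(x)$ is $(-1)^{\#\{j:\,\nu_j>x\}}$. So an even number of the $\nu_j$ lie above each point of $\Xi$. It follows that no point of $\Xi$ separates $\nu_{2j-1}$ from $\nu_{2j}$. If $t$ is odd, it also follows that no point of $\Xi$ lies in $[0,\nu_t]$, and we move $\nu_t$ to zero.

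Next, bring each pair to a common value $\nu$. Up to signs, the pair is now $(P+i\nu,-P+i\nu)$ with $P=0$. Increase $P$, and then send $\nu$ to zero. The whole path stays in $D_{\mathbb R}$ and ends at a real point. By (4.3), the multiplet is unitary.

Unitarity is a closed condition on $B$, because $\langle X^\dagger X\rangle_\lambda$ is polynomial in its coefficients. Suppose then that (3.8) holds, possibly with equalities, and that
$$|\mathrm{Im}\,\lambda_a|\leq Q/2,\qquad a=1,\dots,n. \tag{4.4}$$
Shrink slightly those $\lambda_a$ that lie on the edge of this strip. The sign of $B(x)$ is unchanged at the points of $\Xi$ below $Q/2$. For $x\geq Q/2$ the new polynomial is positive, since it has no zero there. Adding a small positive constant to $B$ now makes all the bounds strict and keeps the $\lambda_a$ in the open strip. So $B$ is a limit of polynomials already shown to give unitary multiplets.

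Together with Section 3.2, this proves the main result. For all $M$ and $n$, all levels (2.1) and all weights (3.1):

* **Every multiplet in the strip (4.4) that obeys the hypersymmetry bounds (3.8) is unitary.** This includes the multiplets that saturate them.
* **If $\mu$ is regular, or if no bound is saturated, a multiplet in the strip is unitary if and only if (3.8) holds.**

### 4.3 Width of the strip

Let $n\geq2$ and $\lambda_{1,2}=P\pm i\nu$, with $P\neq0$ and $\nu>Q/2$. Take the other $\lambda_a$ real, non-zero and different from $\pm P$. Then $B$ is positive on the whole real axis, so every hypersymmetry bound holds.

Let $\ell_p$ be the modes of the Virasoro algebra in $\mathcal W_1$. By Appendix B with $d=1$, we have $\ell_{-1}v=Xv$ for some $X$ built from $\mathcal W$. Since $\bar\lambda=s_1\lambda$, the expression $\langle X^\dagger Y\rangle_\lambda$ defines a Hermitian form on $\mathcal W_1v$ that extends the form on $\mathcal Wv$. Hence
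$$\langle X^\dagger X\rangle_\lambda=\langle\ell_1\ell_{-1}\rangle_\lambda=2h_1=\frac{Q^2-4\nu^2}{2K}<0. \tag{4.5}$$
The multiplet is not unitary. The constant $Q/2$ in (4.4) is therefore optimal.

## 5. Black holes

Classically, (2.4) identifies $\pm\lambda_a/K$ with the eigenvalues of the $sp(2n)$ connection around the spatial circle. Black holes have real eigenvalues, so they lie at the centre of the strip.

### 5.1 Range of the spin-4 charge

Take $n=2$ and write $B(x)=x^4+\beta_1x^2+\beta_2$. In the notation of [1], the classical dictionary is $k=5K$, $\lambda_{1,2}=K\lambda_{[\pm]}$ and $m_i=2\pi j_i$. It gives
$$\beta_1=4\pi K\tilde{\mathcal L},\qquad\beta_2=\frac{12\pi}{5}K^3\Big(\mathcal U+\frac{3\pi}{k}\tilde{\mathcal L}^2\Big). \tag{5.1}$$
At finite level we take $k=5K$ and (5.1) as definitions. This fixes the ordering ambiguity in $\mathcal U$, while (3.2) relates $\tilde{\mathcal L}$ to the energy.

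The conditions $B(m_i)\geq0$ and $B(0)\geq0$ then take the form of the $p=0$ bounds of [1]. The condition $B(K-m_1)\geq0$ is the mixed bound with $p=1$. In these variables, the whole quantum correction is the replacement
$$2\pi j_i\ \longrightarrow\ J_i+\tfrac{M-1}{2}-i,$$
where $J_i=\mu_i+\frac12$ are the charges of $v$, together with the selection rule (3.6).

Suppose that the energy is at or above the black hole threshold, $\tilde{\mathcal L}\geq0$. By (3.1), $x_0=\min\Xi\leq K/2$. There are three cases.

* If $\beta_2<0$, then $\lambda_1$ is real and non-zero, and $\lambda_2=i\nu$. The necessary bound $B(x_0)\geq0$ says that $|\nu|\leq x_0$. This implies both (3.8) and (4.4), so it is also sufficient.
* If $0\leq\beta_2\leq\beta_1^2/4$, both $\lambda_a$ are real and the multiplet is unitary. These are the black holes.
* If $\beta_2>\beta_1^2/4$, then $\lambda_{1,2}=P\pm i\nu$ with $P\neq0$ and $4\nu^2=2\sqrt{\beta_2}-\beta_1$. The bounds (3.8) hold automatically. By Sections 4.2 and 4.3, the multiplet is unitary exactly when $2|\nu|\leq Q$.

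Unitarity is thus equivalent to $-x_0^2(x_0^2+\beta_1)\leq\beta_2\leq\frac14(\beta_1+Q^2)^2$. Set $\theta=5x_0/k$. **For every weight (3.1), an $osp(M|4)$ multiplet with $\tilde{\mathcal L}\geq0$ is unitary if and only if**
$$\boxed{\;-\frac53\theta^2\tilde{\mathcal L}-\frac{k}{12\pi}\theta^4\ \leq\ \mathcal U+\frac{3\pi}{k}\tilde{\mathcal L}^2\ \leq\ \frac{25\pi}{3k}\Big(\tilde{\mathcal L}+\frac{(k+5)^2}{20\pi k}\Big)^2.\;} \tag{5.2}$$
Here $x_0=0$ for odd $M$, $x_0=\mu_r$ for even $M\geq4$, and $x_0=\min(\mu_1,K-\mu_1)$ for $M=2$.

The upper bound does not follow from (3.8). Dropping the shift $(k+5)^2/20\pi k$ would give $\mathcal U\leq16\pi\tilde{\mathcal L}^2/3k$, which is the upper limit for real entropy found in [1]. The shift is of order $k$. Unitary multiplets therefore extend past that extremal line even in the classical limit.

### 5.2 Unbroken hypersymmetries

Let $n$ be arbitrary and $\lambda$ real. The invariant form is then the Fock product. For a real vector $\eta\neq0$, equation (2.5) gives
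$$\eta_IG_0^I\,v=\prod_a\big(\lambda_a+iQ(H-h_v)\big)\,u,\qquad u=\eta_I\psi_0^Iv\neq0.$$
This vanishes exactly when some $\lambda_a=0$ and $(H-h_v)u=0$.

By (3.5), $H-h_v$ is non-negative on $F_0$, so it is enough to compute its expectation value. On $F_0$ we have $Q(H-h_v)=(\mu,\omega)-\hat\jmath_0^A\Sigma^A$, where $\Sigma^A$ are the spin generators on $S$. Since $u\in v_\mu\otimes S$, only the Cartan generators contribute:
$$\langle u|Q(H-h_v)|u\rangle=\frac12\sum_{i=1}^r\mu_i\,(\eta_{2i-1}^2+\eta_{2i}^2).$$
Let $q$ be the number of non-zero entries of $\mu$. We conclude that:

* if $B(0)\neq0$, no Hermitian combination of the $G_0^I$ annihilates $v$;
* if $B(0)=0$, exactly $M-2q$ independent combinations do.

For $n=2$, the condition $B(0)=0$ reads $\mathcal U=-3\pi\tilde{\mathcal L}^2/k$. The classical count of Killing vector-spinors in [1] thus holds exactly at finite level, with $\mu$ in place of the classical charges, and it extends to every $n$.

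## 6. Conclusions

We have obtained the exact hypersymmetry bounds of $osp(M|2n)$ hypergravity and shown that they imply unitarity in a strip of optimal width. For the theory studied in [1], the interval (5.2) gives all the unitary Ramond multiplets with non-extremal weight at or above the black hole threshold.

This is not a classification of all unitary representations. We have not treated weights outside (3.1), nor antiperiodic fermions for odd $M$. Outside the strip we have only necessary conditions, and further unitary multiplets may occur there, including those of solitons. For non-regular $\mu$, there may also be additional short multiplets in the strip, in which the saturation of one bound removes the states responsible for another. For $n=2$, the last two possibilities are confined to energies below the black hole threshold.

## Appendix A. Irreducibility for $n=1$

We show that $F(\lambda)$ is irreducible over the superconformal algebra when $|\mathrm{Im}\,\lambda|<Q/2$ and $\lambda^2+x^2\neq0$ for all $x\in\Xi$. Put $\nu=i\lambda$.

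Label a Ramond Verma module by $(m,\nu)$, with highest weight $m-\rho+\omega$ and energy (3.2). A highest weight $(m',\nu')$ lies at depth $d$ in it when
$$2Kd=\sum_i(m_i'^2-m_i^2)+\nu^2-\nu'^2. \tag{A.1}$$

We use the Ramond determinant formula of [18], in whose normalization the shifted level is $-K/2$. It expresses the Shapovalov determinant as a product of factors. The exponent of each factor is a signed sum of weight multiplicities of lower Verma modules $(m',\nu')$. In our variables, the factors and the corresponding modules are of three types.

1. The weight $m$ lies on a Kac-Kazhdan hyperplane of affine $so(M)$ at level $\kappa$. Then $m'$ is the corresponding affine reflection of $m$, and $\nu'^2=\nu^2$. In particular, $m'$ is a signed permutation of $m$ modulo $K\mathbb Z^r$.
2. $\nu^2=(m_i+pK)^2$ with $p\in\mathbb Z$. Then $m'=m-le_i$ at depth $lp$, for an integer $l\neq0$. By (A.1), $\nu'^2=(m_i'+pK)^2$.
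3. $4\nu^2=(pK+q)^2$ for certain positive integers $p,q$. Then $m'=m$ at depth $pq/2$, and $4\nu'^2=(pK-q)^2$.

For odd $M$ there is also a factor $\nu^2$, coming from $G_0^M$. It disappears when $G_0^M$ is taken to act on the highest weight vector by a scalar. This halves the Verma module without changing the set of highest weights of its composition factors.

For $M\leq2$, the module $F(\lambda)$ has the character of a Verma module. Since $0\leq m_1\leq K$ and $Q/2\leq K$, our assumptions exclude the vanishing of every factor. So $F(\lambda)$ is irreducible.

Now let $M\geq3$. In each of the three cases,
$$\sum_if(m_i')-f(\nu')=\sum_if(m_i)-f(\nu) \tag{A.2}$$
for every even function $f$ of period $K$. By the Jantzen sum formula, each lower composition factor of a Verma module occurs in one of the modules listed above. Induction, as in [19], shows that (A.2) holds for all its composition factors.

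Replacing the $\hat\jmath$-module in $F(\lambda)$ by the affine Verma module gives a module with Verma character, of which $F(\lambda)$ is a quotient. Hence (A.2) holds for every composition factor $(m',\nu')$ of $F(\lambda)$. Such a factor is integrable at level $\kappa+1$, which gives
$$0\leq m_1'\leq K,\qquad|m_i'|\leq K/2\quad(i\geq2).$$

Choose $f(z)=\min_{p\in\mathbb Z}\mathrm{Re}\,(z+pK)^2$. If $m_1'\leq K/2$, then $f(m_i')=m_i'^2$ for all $i$. Using $f(m_i)\leq m_i^2$ and $f(\nu')\leq\mathrm{Re}\,\nu'^2$ in (A.1) and (A.2), we get
$$2Kd\leq\mathrm{Re}\,\nu^2-f(\nu)=\max\big(0,\,2K|\mathrm{Re}\,\nu|-K^2\big)<K.$$
Thus $d=0$.

If $m_1'>K/2$, consider instead the depth in the $\sigma$-twisted module, $d^\sigma=d-(m_1'-m_1)$, which is also a non-negative integer. It obeys (A.1) with $m_1,m_1'$ replaced by $K-m_1,K-m_1'$. The same estimate gives $d^\sigma=0$.

Every composition factor therefore meets the ground space or the $\sigma$-twisted ground space. By Section 3.2, each of these spaces is irreducible under the corresponding zero modes, so each belongs to a single factor. Both contain the weight space of $v$, so the two factors coincide. Hence $F(\lambda)$ is irreducible.

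## Appendix B. States generated by the highest weight vector

We show that $\mathcal Wv$ contains all the states of depth $d$ in $F(\lambda)$, provided that
$$\mathrm{Re}\,\lambda_a\neq0,\qquad\lambda_a\pm\lambda_c\notin\{\pm i(pK+q):\ p,q\in\mathbb Z_{>0},\ pq\leq d\}\quad(a<c). \tag{B.1}$$

It suffices to prove this after replacing the $\hat\jmath$-module by the affine Verma module. Fix the depth, the $so(M)$ weight and the parity. The resulting space is finite-dimensional and has a basis of ordered monomials in the modes of $b$, $\psi$ and $\hat\jmath$. Let $N_F$ be the total number of fermion modes appearing in this basis. Let $N_B$ be the corresponding number for any one boson.

The ordered monomials in $W^{(2l)}$, $G$ and $J$, applied to $v$, give the same number of vectors. Let $\Delta(\lambda)$ be their determinant in the free basis.

For large $\lambda$, the leading term of $G_p$ is $\lambda_1\cdots\lambda_n\psi_p$. For $p\neq0$, the leading term of $W_p^{(2l)}$ has degree $2l-1$ and is linear in the $b_{a,p}$. Its coefficients form the Jacobian matrix of the elementary symmetric functions of the $\lambda_a^2$, which is generically invertible. Replacing $\hat\jmath$ by $J$ is unitriangular with respect to the number of $\hat\jmath$ modes. Therefore
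$$\Delta\not\equiv0,\qquad\deg\Delta=n^2N_B+nN_F. \tag{B.2}$$

Define $\Delta_a$ in the same way, using the generators of $\mathcal W_a$. Up to constants,
$$\Delta_a=g_1(\lambda_a-\lambda_{a+1})\quad(a<n),\qquad\Delta_n=g_2(\lambda_n),$$
where $\deg g_1=N_B$ and $\deg g_2=N_B+N_F$.

Since $\mathcal W\subset\mathcal W_a$, each $\mathcal W$-monomial applied to $v$ is a combination of ordered $\mathcal W_a$-monomials. The coefficients are polynomials in the $\mathcal W_a$ highest weight. Thus $\Delta/\Delta_a$ is an $s_a$-invariant polynomial. Now put
$$\Pi(\lambda)=\prod_{a<c}g_1(\lambda_a-\lambda_c)\,g_1(\lambda_a+\lambda_c)\ \prod_ag_2(\lambda_a).$$
The reflection $s_a$ permutes the positive roots other than its own simple root. So $\Pi/\Delta_a$ is also $s_a$-invariant, and $\Delta/\Pi$ is $\Gamma$-invariant.

The poles of $\Delta/\Pi$ can lie only on hyperplanes where a root is constant. Writing it as $(\Delta/\Delta_a)/(\Pi/\Delta_a)$ excludes the simple roots, and $\Gamma$-invariance then excludes all the others. Hence $\Delta/\Pi$ is a polynomial. By (B.2) it has degree zero, so it is a non-zero constant.

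At a zero of $g_1$ or $g_2$, the map from the corresponding rank-one Verma module to the free-field module has a kernel. Its Shapovalov determinant must then vanish. The zeros of $g_1$ are therefore among the values (4.1).

For generic real $\mu$, the list in Appendix A shows that the zeros of $g_2$ lie on the imaginary axis. The leading coefficient of $g_2$ does not depend on $\mu$, so by continuity this holds for every real $\mu$. Conditions (B.1) thus imply $\Delta(\lambda)\neq0$, which proves the claim.

## References

[1] M. Henneaux, A. Pérez, D. Tempo and R. Troncoso, *Extended anti-de Sitter hypergravity in 2+1 dimensions and hypersymmetry bounds*, arXiv preprint (December 2015).

[2] M. Henneaux, A. Pérez, D. Tempo and R. Troncoso, *Hypersymmetry bounds and three-dimensional higher-spin black holes*, JHEP 08 (2015) 021, arXiv:1506.01847.

[3] M. Bañados, A. Castro, A. Faraggi and J. I. Jottar, *Extremal higher spin black holes*, JHEP 04 (2016) 077, arXiv:1512.00073.

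[4] V. G. Kac, P. Möseneder Frajria and P. Papi, *Unitarity of minimal W-algebras and their representations II: Ramond sector*, arXiv:2405.19090; *Spectral flow and application to unitarity of representations of minimal W-algebras*, arXiv:2508.06873.

[5] V. G. Kac, P. Möseneder Frajria and P. Papi, *On unitary vertex operator algebras*, arXiv:2610.29878.

[6] N. Afkhami-Jeddi, K. Colville, T. Hartman, A. Maloney and E. Perlmutter, *Constraints on higher spin CFT₂*, arXiv:1707.07717.

[7] S. Carpi, Y. Tanimoto and M. Weiner, *Unitary representations of the W₃-algebra with c ≥ 2*, arXiv:1910.08334.

[8] V. G. Kac and M. Wakimoto, *Quantum reduction and representation theory of superconformal algebras*, Adv. Math. 185 (2004) 400.

[9] S. Nakatsuka, *On Miura maps for W-superalgebras*, arXiv:2005.10472, Theorem 2.1.

[10] V. G. Knizhnik, Theor. Math. Phys. 66 (1986) 68; M. Bershadsky, Phys. Lett. B 174 (1986) 285.

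[11] N. Genra, *Screening operators for W-algebras*, arXiv:1606.00966, Theorem A.

[12] S. L. Lukyanov and V. A. Fateev, Sov. Sci. Rev. A Phys. 15 (1990) 1.

[13] B. L. Feigin and A. M. Semikhatov, *$W_n^{(2)}$ algebras*, Nucl. Phys. B 698 (2004) 409.

[14] A. Schwimmer and N. Seiberg, Phys. Lett. B 184 (1987) 191.

[15] A. W. Knapp and E. M. Stein, *Intertwining operators for semisimple groups*, Ann. Math. 93 (1971) 489.

[16] D. Maulik and A. Okounkov, *Quantum groups and quantum cohomology*, arXiv:1211.1287.

[17] V. G. Kac and A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific (1987).

[18] V. G. Kac and M. Wakimoto, *Quantum reduction in the twisted case*, arXiv:math-ph/0404049; B. Noyvert, *Ramond sector of superconformal algebras via quantum reduction*, arXiv:math-ph/0408061, Section 6.

[19] V. G. Kac and D. A. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. 34 (1979) 97.
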